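\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\title{Relative integral spinor norm groups over dyadic local fields:
a proof without reduction steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\oo{\mathcal O} \def\p{\mathfrak p} \def\nnn{\mathfrak n}
\def\sss{\mathfrak s} \def\fff{\dot F} \def\N{{\rm N}}
\def\LL{\mathcal L}
\DeclareMathOperator\ord{ord} \DeclareMathOperator\rank{rank}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bof}[theorem]{}
\newtheorem{definition}{Definition}
\def\pf{\noindent{\it Proof. }}
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Beli's formulas for the relative spinor norm
groups over a dyadic field. It uses neither the formulas for the
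absolute spinor norm groups nor the classification of dyadic lattices.
\end{abstract}

\section{Introduction and background on BONGs}

For quadratic lattices $N\subseteq M$ over a dyadic local field $F$, let
$$X(M/N)=\{\sigma\in O^+(FM)\mid N\subseteq\sigma(M)\}.$$
This set goes back to Hsia [H2] and Schulze-Pillot [SP]. Its spinor
norms are the local data that decide which spinor genera represent a
given lattice. Hsia, Shao and Xu [HSX] showed that $\theta(X(M/N))$ is a
group and computed it over nondyadic fields. Over an arbitrary dyadic
field it was determined by Beli, in his thesis [B1] and in
[B6, Theorems 7.3 and 7.5]. We prove these two theorems, as Theorems 6.1
and 6.2.

The arguments in [HSX], [X4] and [B6] alternate two reduction steps, one
shrinking $M$ and the other lowering the ranks. In [B6] each step has
several cases, through which both theorems must be followed. That proof
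also rests on the absolute spinor norm theorems of [B2], on the binary
computations of Hsia and Xu ([H1], [X1], [X2]), and on the classification
theorem of [B4].

We use no such reductions. We fix a nonsquare $c$, ask when all the spinor
norms are norms from $F(\sqrt c)$, and answer in terms of the lattices
$$\Lambda_k=\{v\in M\mid B(v,N)\subseteq\p^k\}.$$
There are three steps. First, the question comes down to whether the form
on each $\Lambda_k$ is congruent, to a certain precision, to a multiple of
the norm form of $F(\sqrt c)$ (Corollary 5.4). Second, this congruence
can be read on the orthogonal sum $M\perp\pi^kN^\#$, in which the position
of $N$ inside $M$ no longer appears (Proposition 4.3). Third, on that sum
it becomes one numerical criterion (Theorem 6.3), which gives both
theorems. The same argument shows that $\theta(X(M/N))$ is a group and,
for $N=M$, recovers the absolute results just mentioned.

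The first step is Gaussian elimination on the Wall form of an isometry.
Over a field this is due to Wall [W]; see also [MP]. The use of
reflections and rank two transformations to generate integral orthogonal
groups is familiar from [OP] and [X3]. For $N=M$, the lattice $\Lambda_k$
is O'Meara's $M^{\p^k}$.
\bigskip

Our notation is that of [OM] and [B6]. Thus $\oo$ is the ring of integers,
$\p=\pi\oo$ is its prime ideal, $e=\ord2$, $\Delta$ is a unit of quadratic
defect $4\oo$, and $\N(c)$ is the group of norms from $F(\sqrt c)$. We
write $a\sim b$ if $ab\in\fff^2$, and $a_{i,j}=a_i\cdots a_j$. Beyond
textbook material, we quote only 1.1 and Lemma 1.2.

\begin{bof}\rm
Define $d(a)$ by $\ord a+d(a)=\max_{x\in F}\ord(a-x^2)$. For real $\alpha$
put $U_\alpha=\{a\in\fff\mid d(a)\geq\alpha\}$, the group written
$(1+\p^\alpha)\fff^2$ in [B6]. The following facts are standard
([OM, \S63], [B2, \S1]).

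(1) $d(a)$ is $0$ if $\ord a$ is odd, $2e$ if $a\sim\Delta$, $\infty$ if
$a\sim1$, and an odd number between $0$ and $2e$ otherwise. If $d(a)<2e$,
then $\ord a+d(a)$ is odd and is the only odd value of $\ord(a-x^2)$.

(2) $d(ab)\geq\min\{d(a),d(b)\}$ and $d(-1)\geq e$.

(3) $U_\alpha\subseteq\N(c)$ iff $\alpha+d(c)>2e$. Also
$\N(\Delta)=\oo^\times\fff^2$. A subgroup of $\fff$ containing $\fff^2$ is
the intersection of the groups $\N(c)$ that contain it.
\end{bof}

A vector $x\in L$ is a norm generator if $Q(x)\oo=\nnn L$. A sequence
$x_1,\ldots,x_n$ is a BONG of $L$, written
$L={\prec x_1,\ldots,x_n\succ}$, if $x_1$ is a norm generator and
$x_2,\ldots,x_n$ is a BONG of the projection $pr_{x_1^\perp}L$. With
$a_i=Q(x_i)$ we also write $L\cong{\prec a_1,\ldots,a_n\succ}$. The BONG is
good if the orders $R_i=\ord a_i$ satisfy $R_i\leq R_{i+2}$. Every lattice
has a good BONG, and all our BONGs are good.

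\begin{lemma}[{[B2, \S\S3, 4]}]
(i) We have $R_{i+1}-R_i\geq-2e$. Also
$R_{i+1}-R_i+d(-a_{i,i+1})\geq0$, with equality only if
$-a_{i,i+1}\sim\Delta$.

(ii) Every segment of the BONG is a BONG of a lattice. The lattice
$L_{\leq i}={\prec x_1,\ldots,x_i\succ}$ is the intersection of $L$ with
its span, and $L_{>i}={\prec x_{i+1},\ldots,x_n\succ}$ is the projection
of $L$ on its span. If $R_i\leq R_{i+1}$, then $L=L_{\leq i}\perp L_{>i}$.
If $R_i\geq R_{i+1}$, then ${\prec x_i,x_{i+1}\succ}$ is
$\p^{(R_i+R_{i+1})/2}$-modular.

(iii) $L^\#={\prec x_n^\#,\ldots,x_1^\#\succ}$, where $x^\#=Q(x)^{-1}x$.

(iv) $O({\prec x_i,\ldots,x_j\succ})\subseteq O(L)$.
\end{lemma}

Put $R_i=-\infty$ for $i\leq0$ and $R_i=\infty$ for $i>n$, and let
$$r_i=(R_i+R_{i+1})/2,\quad r_i^-=\min\{r_i,R_i+e\},\quad
r_i^+=\max\{r_i,R_{i+1}-e\}.$$
By (ii), $L$ is an orthogonal sum of modular {\it blocks}: the lattices
${\prec x_i,x_{i+1}\succ}$ with $R_i>R_{i+1}$, and the remaining $\oo x_i$.
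By the scale of a block we mean the order of its scale. Inspection shows
that the scale $\lambda_i$ of the block involving $x_i$ satisfies
\begin{equation}\label{chain}
r_{i-1}^+\leq\lambda_i\leq r_i^-\leq r_i\leq r_i^+,\qquad
\min\{R_i,r_i\}\leq\lambda_i\leq\max\{R_i,r_{i-1}\}.
\end{equation}

\begin{lemma}
Let $z$ be a norm generator of a lattice $L$, not necessarily regular, and
let $L^*=pr_{z^\perp}L$.

(i) Every $v\in Fz+L^*$ with $Q(v)\in\nnn L$ belongs to $L$.

(ii) If $v\in L^*$ and $d=d(-Q(z)Q(v))<2e$, then some $\xi z+v\in L$ has a
value of order $\ord Q(v)+d$. This order and $\ord Q(z)$ have opposite
parities.
\end{lemma}
\pf (i) (Compare [B2, Lemma 2.2].) Write $v=\xi z+v_0$ with $v_0\in L$.
Expanding $Q(v)/Q(z)$ shows that $\xi$ is integral over $\oo$.

(ii) This is the largest order of $Q(\xi z+v)$ for $\xi\in F$. It is at
least $\ord Q(z)$, as $v$ lifts to $L$. Now use (i) and 1.1(1). \qed

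Throughout the paper $N\subseteq M$,
$$M={\prec x_1,\ldots,x_m\succ}\cong{\prec a_1,\ldots,a_m\succ},\qquad
N={\prec y_1,\ldots,y_n\succ}\cong{\prec b_1,\ldots,b_n\succ}.$$
The numbers $R_i,r_i,r_i^\pm$ refer to $M$, and $S_i,s_i,s_i^\pm$ are the
corresponding numbers for $N$. We put $V=FM$, $W=FN$, $V_i=FM_{\leq i}$
and $W_i=FN_{\leq i}$.

\section{The map $\bar G$}

\begin{definition}[{[B6, \S2]}]
For $a\in\fff/\fff^2$ and real $R$, let $f=f(R)=\max\{R/2-e,R-2e\}$ and
$$\bar G(a,R)=\langle a\rangle\big(U_\alpha\cap\N(-a)\big),\qquad
\alpha=\min\{f/2+e,\,f+d(-a)\},$$
except that $\bar G(-1,-2e)=\oo^\times\fff^2$. We also put
$\bar G(a,-\infty)=\N(-a)$.
\end{definition}

From now on $c$ is a nonsquare. An integer $k$ will be called a
{\it level}, and we always write
$$t=2e-d(c),\qquad h=k+e,\qquad w=h+t+1.$$
Thus $1+\p^{t+1}\subseteq\N(c)$. We have $t=0$ iff $c\sim\Delta$, and
otherwise $1+\p^t\not\subseteq\N(c)$. Part (i) of the next lemma is
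[B6, Corollary 2.15].

\begin{lemma}
(i) $\bar G(a,R)\subseteq\N(c)$ iff either $a\in\N(c)$ and
$f(R)+d(-ac)>t$, or $(a,R,c)=(-1,-2e,\Delta)$.

(ii) Let $\bar G(a,A-S)\subseteq\N(c)$, with $A,S$ integers. If $t=0$,
assume that $h$ is odd and that $A$ or $S$ is even. Then
\begin{align*}
k\leq\min\{(A+S)/2,S+e\}&\ \Longrightarrow\ A+d(-ac)\geq w,\\
k\geq\max\{(A+S)/2,A-e\}&\ \Longrightarrow\ 2k-S+d(-ac)\geq w.
\end{align*}

(iii) If $R\leq-d(c)$ and $f(R)+d(-ac)>t$, then $-a\sim c$.
\end{lemma}
\pf (i) The case $(a,R)=(-1,-2e)$ is clear. Otherwise note that
$U_\alpha\cap\N(-a)\subseteq\N(c)$ iff $U_\alpha$ lies in $\N(c)$ or in
$\N(-ac)$. If $x\leq y$ are the two numbers $d(c)$, $d(-ac)$, this says
that $f+2y>2e$ and $f+d(-a)+y>2e$. Since $d(-a)\geq x$, with equality if
$x<y$, it is equivalent to $f+x+y>2e$.

(ii) The two hypotheses say that $A-h\geq f(A-S)$ and that
$2k-S-h\geq f(A-S)$, so (i) applies. In the exceptional case
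$d(-ac)=2e$, and both inequalities are strict by parity, which suffices.

(iii) We get $d(-ac)>t+e+d(c)/2\geq2e$. \qed

For $R=-\infty$ the condition in (i) means $-a\sim c$, and the first
implication of (ii) holds trivially for $S=\infty$.

\section{Preliminary results}

\begin{lemma}
Let $L\cong{\prec a_1,\ldots,a_n\succ}$, with invariants $R_i,r_i$, and let
$v\in FL$.

(i) If $B(v,L)\subseteq\p^k$, $k>r_{n-1}$ and $\ord Q(v)>R_n$, then
$v\in\p L$.

(ii) If $v\in L$, $k<r_1$ and $\ord Q(v)>2k-R_1$, then
$B(v,L)\subseteq\p^{k+1}$.
\end{lemma}
\pf (i) All blocks, except possibly a unary last one, have scale $<k$, so
the components of $v$ along them lie in $\p L$. If the last block is
unary, write $v=v'+\xi x_n$ with $v'\in\pi^k(L_{<n})^\#$. Then
$\ord Q(v')\geq2k-R_{n-1}>R_n$, so $\xi\in\p$.

(ii) Apply (i) to $\pi^kL^\#$. \qed

The next statement is condition R1 of [B6], from the representation
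theorem of [B3] and [B5]. In [B6] it is carried along as a hypothesis.

\begin{corollary}
For $1\leq i\leq n$ we have $R_i\leq S_i$ or $r_i\leq s_{i-1}$. Hence
$R_{i+1}\geq S_{i-1}$ implies $R_i\leq S_i$, and $R_{i+1}\leq S_{i-1}$
implies $r_i\leq s_{i-1}$.
\end{corollary}
\pf Suppose that $R_i>S_i$ and $r_i>s_{i-1}$. Take a primitive
$v\in N_{\leq i}$ orthogonal to $V_{i-1}$, and let $B(v,N_{\leq i})=\p^k$.
Since $v\in M_{\geq i}$, we have $\ord Q(v)>S_i$. So
$k\leq s_{i-1}<r_i$ by Lemma 3.1(i). Since $v\in\pi^k(N_{\leq i})^\#$, we
have $\ord Q(v)\geq2k-S_i>2k-R_i$. Lemma 3.1(ii) gives
$B(v,M)=B(v,M_{\geq i})\subseteq\p^{k+1}$, a contradiction. \qed

\begin{definition}
For a lattice $L$ and a regular space $U$, we write $L\to U\pmod{\p^w}$ if
there are a linear map $\ell:FL\to U$ and a quadratic form
$\epsilon:L\to\p^w$, the error, such that $Q(v)=Q(\ell v)+\epsilon(v)$ on
$L$.
\end{definition}

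The modulus is always $\p^w$ and will be omitted. If $L\to U$ and
$\rank L>\dim U$, then the kernel of $\ell$ contains
\begin{equation}\label{kernel}
\text{a primitive }v\in L\text{ with }Q(v)\in\p^w\text{ and }
B(v,L)\subseteq\p^{k+t+1}.
\end{equation}

\begin{lemma}
Let $L\cong{\prec a_1,\ldots,a_n\succ}$ and let $g\in\fff$ satisfy
$R_1+d(ga_1)\geq w$. Suppose that for each $l<n$ either $R_{l+1}\geq w$, or
$r_l+e\geq w$ and $R_{l+1}+d(-a_{l,l+1})\geq w$. Then $L\to[g]$.
\end{lemma}
\pf We may assume that $R_1<w$. It suffices to find a linear form $X$ with
$Q\equiv a_1X^2$ on $L$, for then $X$ is integral on $L$ and
$a_1\in gF^2+\p^w$. Write $Q=a_1\xi^2+Q^*$, with $Q^*$ the form of
$L_{>1}$. If $R_2\geq w$, take $X=\xi$. Otherwise, by induction,
$Q^*\equiv-a_1\ell^2$, where $a_1\ell^2$ has values in $\p^{R_2}$. As
$r_1+e\geq w$, the values of $2\ell$ lie in $\p^{w-R_1}$. For $X=\xi+\ell$
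we get $Q\equiv a_1(X^2-2\ell X)$. Hence $X$ is integral on $L$ and
$Q\equiv a_1X^2$. \qed

The last lemma is a relative of the determinant condition in [OM, 93:28].

\begin{lemma}
Let $g\in\oo$ divide $2$. Let $G,H$ be symmetric matrices over $\oo$ whose
quadratic forms take values in $g\oo^2+2\oo$, with $G\equiv0\pmod\p$. Then
$d(\det(1-GH))\geq\ord2g$.
\end{lemma}
\pf The matrix $H$ is a sum of matrices $guu^T$ and $uv^T+vu^T$, with $u,v$
integral columns. If $H=H_1+H_2$ and $A=(1-GH_1)^{-1}$, then
$$\det(1-GH)=\det(1-GH_1)\det(1-AGH_2),$$
and $AG=A(G-GH_1G)A^T$ satisfies the hypothesis on $G$. So we may assume
that $H$ is a single summand. The determinant is then $1-g\,u^TGu$ or
$(1-u^TGv)^2-(u^TGu)(v^TGv)$. Modulo $2g$, this unit has the form
$x^2-g^2y^2\equiv(x+gy)^2$. \qed

\section{The lattices $\Lambda_k$}

Fix a level $k$ and let
$\Lambda=\Lambda_k=\{v\in M\mid B(v,N)\subseteq\p^k\}$. Write
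$M=M_1\perp K$ and $N=N_1\perp N_2$, where $M_1=M_{\leq\mu}$ collects the
blocks of scale $\leq k$ and $N_1=N_{\leq\nu}$ those of scale $<k$. Put
$$J=\pi^kN_1^\#,\qquad\Lambda^0=(\pi^kM_1^\#\perp K)+(J\perp N_2).$$
Since $\pi^k\Lambda^\#=\pi^kM^\#+N$, we have
$\Lambda^0\subseteq\Lambda\cap\pi^k\Lambda^\#$. In particular,
$\sss\Lambda^0\subseteq\p^k$. The orthogonal projections on $FJ$ and $FK$
give a map $p=(p_J,p_K):\Lambda\to J\oplus K$. Let $\Lambda'$ be its
kernel.

\begin{lemma}
(i) The map $p$ is onto, and
$\Lambda=\Lambda'\perp(J+K)$ with $\rank\Lambda'=\mu-\nu$. Also
$\nnn(J+K)=\nnn J+\nnn K$.

(ii) $\det\Lambda'\sim a_{1,\mu}b_{1,\nu}D$, where $D$ is the determinant
of $1-p_Jp_K$ on $FJ$.

(iii) $\pi^k\Lambda'^\#\subseteq\Lambda'\cap\Lambda^0$. In particular,
$\sss\Lambda'\supseteq\p^k$ if $\Lambda'\neq0$.
\end{lemma}
\pf We have $p_KJ\subseteq\p K$ because $J\subseteq\p M$, and
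$p_JK\subseteq\p J$ because $B(K,M)\subseteq\p^{k+1}$. So the endomorphism
$(y,x)\mapsto p(y+x)$ of $J\oplus K$ is the identity modulo $\p$. Its
determinant is $D$, and $\det(J+K)=D\det J\det K$. This gives (i) and
(ii).

Now $\pi^k\Lambda'^\#$ is the projection of $\pi^kM^\#+N$ on $F\Lambda'$.
That projection kills $K^\#$ and $N_1$, so $\pi^k\Lambda'^\#$ is also the
projection of $\Lambda^0$. As $J+K\subseteq\Lambda^0\subseteq\Lambda$, we
get (iii). \qed

We call the level $k$ {\it void} if $\nnn\Lambda_k\subseteq\p^{h+1}$.

\begin{corollary}
The level $k$ is void iff $S_i+e<k<R_{i+1}-e$ for some $0\leq i\leq n$, and
then $\mu=\nu=i$. In particular, $k$ is not void if
$r_{j-1}^+-1<k<s_j^-+1$ for some $j$.
\end{corollary}
\pf By Lemma 4.1, $k$ is void iff $\mu=\nu$ and both
$\ord\nnn J=2k-S_\nu$ and $\ord\nnn K=R_{\mu+1}$ exceed $h$. Conversely, by
(\ref{chain}) the stated inequalities give $\mu\leq i\leq\nu$, and always
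$\nu\leq\mu$. They also give $s_i^-+1\leq k\leq r_i^+-1$, whence the last
claim. \qed

Let $\LL=\LL_k=M\perp\pi^kN^\#$, an external orthogonal sum of rank $m+n$.
Write $x_W$ for the projection of $x\in V$ on $W$. The linear map
$j(x)=(x,-x_W)$ identifies the module $\Lambda$ with a direct summand of
$\LL$.

\begin{proposition}
For every quadratic form $\epsilon:\LL\to\p^w$ there is a quadratic form
$\epsilon':\LL\to\p^w$, whose radical contains that of $\epsilon$, such
that
$$(F\LL,\,Q-\epsilon')\cong W\perp(V,\,Q-\epsilon\circ j).$$
Conversely, for every $\epsilon'$ there is an $\epsilon$ for which this
isometry holds. Hence the following conditions, which we call $(C_k)$, are
equivalent.

(a) $\Lambda_k\to P$ for some plane $P$ of determinant $-c$.

(b) $\LL_k\to U$ for some space $U$ of dimension $n+2$ and determinant
$-cb_{1,n}$.
\end{proposition}
\pf Give $H=N\oplus\pi^kN^\#\subseteq\LL$ the form $\eta(y,y')=2B(y,y')$,
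which is hyperbolic and $\p^k$-modular. By Hensel's lemma, so is every form
congruent to $\eta$ modulo $\p^{h+1}$. We claim that, given one of
$\epsilon,\epsilon'$, we can choose the other so that
\begin{equation}\label{square}
\eta(u)+\epsilon(v)=\epsilon'(v+u)+\eta'(u')\qquad(v\in\LL,\ u\in H),
\end{equation}
where $\eta'$ is hyperbolic and $(v,u)\mapsto(v+u,u')$ is an invertible
linear substitution.

Given $\epsilon$, complete the square in $u$ in the form
$\eta(u)+\epsilon(\tilde v-u)$. This writes it as
$\eta'(u-\phi\tilde v)+\epsilon'(\tilde v)$, where
$\eta'=\eta+\epsilon|_H$ and $\phi\LL\subseteq\p^{w-h}H$. Putting
$u=\phi\tilde v$ shows that $\epsilon'$ has values in $\p^w$. The radical of
$\epsilon$ is killed by $\phi$ and lies in that of $\epsilon'$. Given
$\epsilon'$, write $\eta(u)-\epsilon'(v+u)=\eta'(u-\phi v)-\epsilon(v)$ in
the same way. The substitution is invertible because $\phi\equiv0\pmod\p$.

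Now consider $\Phi(v,u)=Q(v+u)-\eta(u)-\epsilon(v)$. By (\ref{square}), it
is the sum of $Q-\epsilon'$ and $n$ hyperbolic planes. On the other hand,
for $v=(x,x')$ and $u=(y,y')$,
$$\Phi=Q(x_W+y-y')+2B(x_W+x',y')+\big(Q(x-x_W)+Q(x')-\epsilon(x,x')\big).$$
The last term equals $Q(x)-\epsilon(jx)$ when $x_W+x'=0$, and the
difference between the two is absorbed by translating $y'$. So $\Phi$ is
the sum of $W$, $n$ hyperbolic planes and $Q-\epsilon\circ j$. Witt
cancellation gives the isometry. The equivalence follows, with
$U=W\perp P$. \qed

\section{Spinor norms and congruences}

We scale $Q$ so that $a_1=1$. Since $\tau_{x_1}\in O(M)$, the set
$\theta(X(M/N))$ then consists of the spinor norms of all
$\sigma\in O(V)$ with $\sigma N\subseteq M$. We use two kinds of such
isometries, called {\it moves} of level $k$.

A {\it root} of level $k$ is a vector $v\in\Lambda_k$ with $\ord Q(v)=h$.
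Its move is the reflection $\tau_v$, of spinor norm $Q(v)$. Every
$v\in\Lambda_k$ with $\ord Q(v)\leq h$ is a root of some level. So is every
primitive vector $v$ of $M$ or of $N$ such that $\tau_v$ preserves that
lattice. In particular, suitable multiples of the $x_i$ and the $y_i$ are
roots.

A {\it pair} of level $k$ consists of $v,v'\in\Lambda_k$ such that
$$\alpha=Q(v)/2\pi^k,\qquad\alpha'=Q(v')/2\pi^k,\qquad
\gamma=B(v,v')/\pi^k$$
lie in $\oo$ and $\vartheta=1-\gamma+\alpha\alpha'$ is a unit. With
$X=B(x,v)/\pi^k$ and $X'=B(x,v')/\pi^k$, its move is
\begin{equation}\label{move}
\rho x=x-\vartheta^{-1}\big((\alpha'X+(1-\gamma)X')v+(\alpha X'-X)v'\big).
\end{equation}
If $\alpha\neq0$, then $\rho=\tau_v\tau_{v-\alpha v'}$ and
$Q(v-\alpha v')=\vartheta Q(v)$. So $\rho$ is a rotation of spinor norm
$\vartheta$, and by continuity the same is true if $\alpha=0$.

Let $E=\oo v$ for a root and $E=\oo v+\oo v'$ for a pair. The move sends
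$x$ into $x+E$ whenever $B(x,E)\subseteq\p^k$, so it maps $N$ into $M$. Let
$\Gamma\supseteq\fff^2$ be the group generated by the spinor norms of all
moves.

\begin{lemma}
$\Gamma\subseteq\theta(X(M/N))$.
\end{lemma}
\pf Take moves $\rho_1,\ldots,\rho_s$ of levels $k_1\leq\cdots\leq k_s$,
with lattices $E_1,\ldots,E_s$. If $B(E_a,E_b)\subseteq\p^{k_a}$ for all
$a<b$, then $\rho_1\cdots\rho_sN\subseteq N+\sum E_a\subseteq M$, as
required. Otherwise there are $u\in E_a$ and $v\in E_b$ with
$l=\ord B(u,v)<k_a\leq k_b$. Then $\oo u+\oo v\subseteq\Lambda_{l+1}$ is a
hyperbolic plane of norm $\p^{l+e}$. So every element of order $l+e$ or
$l+e+1$ is the value of a root, and $\theta(X(M/N))=\fff$. \qed

We call $k$ {\it critical} if it is not void and, in case $t=0$, if $h$ is
odd.

\begin{proposition}
Suppose that $\Gamma\subseteq\N(c)$ and that $k$ is critical. Let $z$ be a
norm generator of a sublattice $L\subseteq\Lambda_k$, with
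$\ord Q(z)\leq h$. Then $pr_{z^\perp}L\to[-cQ(z)]$.

In particular, $(C_k)$ holds, and the error on $\Lambda_k$ can be chosen
with any given norm generator in its radical.
\end{proposition}
\pf As $z$ is a root, $Q(z)\in\N(c)$. So we may rescale and assume that
$Q(z)=1$ and $h\geq0$. Let $L^*=pr_{z^\perp}L$. By Lemma 1.3(i), every value
of $Fz+L^*$ whose order is between $0$ and $h$ lies in $\N(c)$.
\medskip

(a) {\it We have $Q(L^*)\subseteq-cF^2+\p^w$.} Otherwise some value $b$ of
$L^*$ has $l=\ord b+d(-bc)<w$. Multiplying the vector by a power of $\pi$,
we may assume that $l-t\in\{h-1,h\}$.

If $c\sim-bc\sim\Delta$, then $-b$ is a square and $l=h-1$. The value
$b-b(1+2\pi)^2$ has the odd order $h$, which is impossible.

If just one of $c$ and $-bc$ is $\sim\Delta$, then $d(-b)<2e$ and
$\ord b+d(-b)=l-t$. By Lemma 1.3(ii), $L$ has a value $\xi^2+b$ of odd order
$l-t$. It lies in $\N(-b)\cap\N(c)\subseteq\N(\Delta)$, which is again
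impossible.

In the remaining case $t>0$ and $l<\ord b+2e$, and $l-t$ is even by
1.1(1), so $l-t\geq0$. Write $b=-c\eta^2+\varepsilon$ with
$\ord\varepsilon=l$. Choose $\xi$ with
$\ord(\xi^2-c\eta^2)\geq\ord b+d(c)>l-t$; then also $\ord4\xi^2>l-t$. For
any $x$ with $\ord x^2=l-t$, the norm $y=(\xi+x)^2-c\eta^2$ lies in
$x^2(1+\p)$. The value $(\xi+x)^2+b=y+\varepsilon$ lies in $\N(c)$, hence
so does $1+\varepsilon/x^2$. The residue field being perfect, we get
$1+\p^t\subseteq\N(c)$, a contradiction.
\medskip

(b) {\it If $v,v'\in L$ satisfy $Q(v),Q(v')\in\p^h$ and
$Q(v)Q(v')\in\p^{h+w}$, then $2B(v,v')\in\p^w$.} Otherwise, replacing $v$
by a multiple, we can make $\gamma$ any element of order $t$. If $t>0$, we
get pairs with $\vartheta\equiv1-\gamma\pmod{\p^{t+1}}$, so again
$1+\p^t\subseteq\N(c)$. If $t=0$, one of $v,v',v+v'$ has a value of the odd
order $h$.
\medskip

(c) {\it Let $L_0=\{v\in L^*\mid Q(v)\in\p^w\}$. If $v\in L_0$,
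$v'\in L^*$ and $4Q(v')\in\p^{w-1}$, then $2B(v,v')\in\p^w$.} Indeed
$\ord Q(v')+d(c)\geq h$, so by (a) some $\xi z+v'$ has its value in $\p^h$.
Apply (b) to $v$ and this vector, which lie in $L$ by Lemma 1.3(i).
\medskip

We may assume that $L^*\neq L_0$. Let $u$ be a norm generator of $L^*$. We
claim that $L^*=\oo u+L_0$. Let $v\in L^*$ have $l=\ord Q(v)<w$. By (a), some
$u'\in\oo u$ has $Q(u')\equiv Q(v)\pmod{\p^{l+1}}$. It suffices to show
that $2B(u',v)\in\p^{l+1}$, for then $\ord Q(v+u')>l$ and we can repeat.
Multiplying both vectors by a power of $\pi$, we may assume that $l=w-2$ or
$l=w-1$. In the first case apply (c) to $\pi v$ and $u'$. In the second,
$t>0$ because no value has the odd order $h$, and (b) applies to $v$ and
$u'$.

If $4Q(u)\in\p^{w-1}$, then $2B(L_0,L^*)\subseteq\p^w$ by (c). So $L_0$ is a
lattice and contains a complement of $\oo u$. Let $\ell$ be the
corresponding coordinate along $u$. If $4Q(u)\notin\p^{w-1}$, apply (c) to
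the first $\pi^au$ with $4Q(\pi^au)\in\p^{w-1}$. This gives
$B(u,v)^2\in Q(u)\p^w$ for $v\in L_0$, and we let $\ell=B(u,\cdot)/Q(u)$. In
both cases $Q\equiv Q(u)\ell^2\pmod{\p^w}$ on $L^*$. Then $\ell$ is
integral on $L^*$, and (a), applied to $u$, gives $L^*\to[-c]$. \qed

\begin{proposition}
Suppose that $a_1,\ldots,a_m\in\N(c)$.

(i) If $(C_k)$ holds for all critical $k<k_0$, then every root of level
$<k_0$ has its value in $\N(c)$.

(ii) If $(C_k)$ holds for all critical $k$, then
$\theta(X(M/N))\subseteq\N(c)$.
\end{proposition}
\pf (i) We use induction on the level $k$ of the root $v$. If $k$ is not
critical, then $t=0$ and $h$ is even, so $Q(v)\in\N(c)$. Otherwise
$\Lambda_k\to P$. The nonzero values of $P$ form one coset of $\N(c)$,
which therefore contains all values of $\Lambda_k$ of order $\leq h$. We
need to find one such value in $\N(c)$.

The sublattices $\pi^kM_1^\#$ and $K$, when nonzero, have norm generators
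with values $\sim a_\mu$ and $\sim a_{\mu+1}$. So we may assume that both
norms lie in $\p^{h+1}$. Removing from $v$ its component in $K$, we may
assume that $v\in M_1$. Since $P$ is anisotropic, it satisfies
$4B(x,y)^2\in Q(x)Q(y)\oo$. Hence $2B(v,\pi^kM_1^\#)\subseteq\p^{h+1}$, that
is, $v\in\p M_1$. Then $\pi^{-1}v$ is a root of level $k-2$, and induction
applies.

(ii) Call $N'\subseteq M$ {\it admissible} if, for the lattices $M,N'$, all
moves of non-void level have spinor norm in $\N(c)$. Then $N$ is
admissible. For roots this is (i), and for pairs it is clear if $t=0$. If
$t>0$, replacing $v,v'$ by their images in $P$ does not change the unit
$$\vartheta=(1-\gamma/2)^2+(\alpha\alpha'-\gamma^2/4)$$
modulo $\p^{t+1}$. The second term becomes a square times a Gram
determinant in $P$, so it lies in $-cF^2$.

By Corollary 4.2 and Proposition 4.3, the hypothesis depends only on the
isometry class of $N$. So every isometric copy of $N$ in $M$ is admissible.
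Enlarging a lattice only shrinks each $\Lambda_k$, so every sublattice of
$M$ containing such a copy is admissible too.

Now let $\sigma\in O(V)$ with $\sigma N\subseteq M$. Replace $N$ by
$M\cap\sigma^{-1}M$. Then $N$ has rank $m$ and all its copies in $M$ are
admissible. If $\sigma\neq1$, let $\p^k$ be the ideal generated by the values
on $N$ of the Wall form
$$\omega(y,z)=B(v_y,z),\qquad v_y=\sigma y-y.$$
Then $v_y\in\Lambda_k$, $B(\sigma y,v_z)=-\omega(y,z)$ and
$B(v_y,v_z)=-\omega(y,z)-\omega(z,y)$. If $\rho$ is a move and we replace
$N,\sigma$ by $\rho N,\sigma\rho^{-1}$, the new Wall form, pulled back to
$N$, is
$$\omega'(y,z)=\omega(y,z)+B(\sigma y,\rho z-z).$$
We will choose $\rho$, with $\theta(\rho)\in\N(c)$, so as to lower the rank
of $\bar\omega=\pi^{-k}\omega\bmod\p$.

If $\bar\omega(x,x)\neq0$ for some $x\in N$, then $v_x$ is a root. Its
reflection gives
$\omega'(y,z)=\omega(y,z)-\omega(y,x)\omega(x,z)/\omega(x,x)$, and the rank
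drops by one.

Otherwise $\bar\omega$ is alternating. Choose $x,x'$ with
$\omega(x,x')=\pi^k$. Then $v=v_x$, $v'=v_{x'}$ is a pair with
$\alpha,\alpha',\gamma\in\p$. By (\ref{move}),
$$\bar\omega'(y,z)=\bar\omega(y,z)+\bar\omega(y,x)\bar\omega(x',z)
-\bar\omega(y,x')\bar\omega(x,z),$$
and the rank drops by two. If $k$ is not void, then $\vartheta\in\N(c)$. If
$k$ is void, then $\Lambda_k=J+K$, and we first replace $v,v'$ by their
components in $J$. This does not affect $\bar\omega'$, as
$B(K,M)\subseteq\p^{k+1}$. For $l=S_\nu+e<k$, the lattice $\pi^{l-k}J$ lies
in $\Lambda_l$ and has norm $\p^{l+e}$. So $l$ is not void, and
$\pi^{l-k}v,v'$ is a pair of level $l$ with the same $\vartheta$. Again
$\vartheta\in\N(c)$.

Repeating this, we make $k$ as large as we please without changing
$\theta(\sigma)$ modulo $\N(c)$. All copies of $N$ have the same index in
$M$, so $\sigma$ tends to $1$. Near $1$ the spinor norm is trivial. \qed

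\begin{corollary}
$\theta(X(M/N))$ is the group $\Gamma$. It lies in $\N(c)$ iff
$a_1,\ldots,a_m\in\N(c)$ and $(C_k)$ holds for all critical $k$.
\end{corollary}
\pf If $\Gamma\subseteq\N(c)$, these conditions hold by Proposition 5.2.
They imply $\theta(X(M/N))\subseteq\N(c)$ by Proposition 5.3. So
$\theta(X(M/N))\subseteq\Gamma$ by 1.1(3), and Lemma 5.1 gives equality.
\qed

\section{Main results}

If $m-n\geq3$, then $\theta(X(M/N))\supseteq\theta(O^+(W^\perp))=\fff$. So
we assume that $m-n\leq2$. For $1\leq i<m$ put
\begin{gather*}
\delta_i=a_{1,i+1}b_{1,i-1},\qquad
A_i=\max\{R_{i+1},S_{i-1}\},\qquad A'_i=\min\{S_i,R_{i+2}\},\\
T_i=A_i-A'_i,\qquad\kappa_i=(A_i+A'_i)/2.
\end{gather*}
If $n=m-2$, our conventions give $T_{m-1}=-\infty$ and
$\kappa_{m-1}=\infty$. The lattices $M,N$ have {\it property A} if
$R_{i+2}>S_i$ for $1\leq i\leq m-2$. In that case $T_i=R_{i+1}-S_i$, and
$R_i\leq S_i$ for all $i$ by Corollary 3.2.

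\begin{theorem}[{[B6, Theorem 7.3]}]
(i) Under property A,
$$\theta(X(M/N))=U_\beta\prod_{i=1}^{m-1}\bar G(\delta_i,R_{i+1}-S_i)
\cdot\theta(O^+(M)),$$
where $\beta=\min_{1\leq i\leq m-2}\lfloor(R_{i+2}-S_i)/2\rfloor$, and
$U_\beta=\fff^2$ if $m\leq2$.

(ii) The formula remains true if the $i$th factor is replaced by
$\N(-\delta_i)$ whenever $R_1+\cdots+R_i$ and $S_1+\cdots+S_i$ have opposite
parities.

(iii) If property A fails, then
$\theta(X(M/N))\supseteq\oo^\times\fff^2$.
\end{theorem}

\begin{theorem}[{[B6, Theorem 7.5]}]
The inclusion $\theta(X(M/N))\subseteq\oo^\times\fff^2$ is equivalent to the
following four conditions.

(1) The numbers $R_1,\ldots,R_m,S_1,\ldots,S_n$ have the same parity.

(2) For each $1\leq i\leq m-2$ with $R_{i+2}\leq S_i$, either

\quad(a) $R_{i+1}+R_{i+2}=S_i+S_{i+1}$ and
$(R_{i+2}-R_{i+1})/2\equiv(S_{i+1}-S_i)/2\equiv e\pmod2$, or

\quad(b) $R_{i+2}=S_i$, and $R_{i+2}-R_{i+1}$ or $S_{i+1}-S_i$ equals $-2e$.

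(3) $\bar G(\delta_i,T_i)\subseteq\oo^\times\fff^2$ for $1\leq i<m$.

(4) $\theta(O^+(M))$ and $\theta(O^+(N))$ lie in $\oo^\times\fff^2$.
\end{theorem}

Scaling does not affect these statements, so we keep $a_1=1$. We deduce
both from the following criterion.

\begin{theorem}
We have $\theta(X(M/N))\subseteq\N(c)$ iff the following hold.

(I) $\bar G(a_{i,i+1},R_{i+1}-R_i)\subseteq\N(c)$ for $1\leq i<m$.

(II) For $1<i<m$, either $R_{i+1}-S_{i-1}\geq2t+2$, or else $t=0$,
$R_{i+1}\leq S_{i-1}$ and $r_i^+=s_{i-1}^-\equiv e\pmod2$.

(III) $\bar G(\delta_i,T_i)\subseteq\N(c)$ for $1\leq i<m$.
\end{theorem}

\begin{bof}\rm {\bf Remark.}
Let $R_{i+1}\leq S_{i-1}$. Then $r_i\leq s_{i-1}$ by Corollary 3.2. Also
$r_i\leq R_{i+1}+e\leq S_{i-1}+e$ and $R_{i+1}-e\leq S_{i-1}-e\leq s_{i-1}$.
Hence $r_i^+\leq s_{i-1}^-$. Equality holds iff either $r_i=s_{i-1}$, or
$R_{i+1}=S_{i-1}$ and one of $R_{i+1}-R_i$, $S_i-S_{i-1}$ is $-2e$. The
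common value is $r_i$ in the first case and $R_{i+1}\pm e$ in the second.
So, given (1), condition (2) is the same as (II) for $c=\Delta$.

Note also that in the second alternative of (II) the common value is not a
critical level.
\end{bof}

\noindent{\bf Proof of necessity.} Let $\theta(X(M/N))\subseteq\N(c)$. Then
all $a_i$, $b_i$ and $\delta_i$ lie in $\N(c)$. In particular, if $t=0$,
all $R_i$ and $S_i$ are even. By Lemma 1.2(iv), the hypothesis passes to the
lattices $L,L$, where $L$ is any binary segment of either BONG. So (I) will
follow from (III), applied to these.

If $t>0$, we also have
\begin{equation}\label{steps}
R_{i+1}-R_i>t-2e\quad\text{and}\quad S_{i+1}-S_i>t-2e.
\end{equation}
Indeed, suppose that $R=R_{i+1}-R_i\leq-d(c)$. Then
$L={\prec x_i,x_{i+1}\succ}$ is modular of scale $r_i$. Proposition 5.2, for
$L,L$ at the level $r_i$, gives $f(R)+d(-ca_{i,i+1})>t$. So
$-a_{i,i+1}\sim c$ by Lemma 2.1(iii), contrary to Lemma 1.2(i). The same
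argument applies to $N$.
\medskip

{\bf Step 1. Condition (II).} Suppose that
$\gamma=R_{i+1}-S_{i-1}\leq2t+1$. We claim that no critical $k$ satisfies
\begin{equation}\label{window}
r_i^+-t-1<k<s_{i-1}^-+t+1.
\end{equation}
Suppose that one does. The sublattice
$M_{\leq i+1}\perp\pi^k(N_{\geq i-1})^\#$ of $\LL_k$ has rank $n+3$. By
$(C_k)$ it contains a primitive vector $v=(v',v'')$ as in (\ref{kernel}).
The norms of the duals of the two summands give
$$\ord Q(v')\geq2k+2t+2-R_{i+1}>2k-S_{i-1},\qquad
\ord Q(v'')\geq2t+2+S_{i-1}>R_{i+1}.$$
But $Q(v')+Q(v'')\in\p^w$, and $w>R_{i+1},\,2k-S_{i-1}$ by (\ref{window}).
So also $\ord Q(v')>R_{i+1}$ and $\ord Q(v'')>2k-S_{i-1}$. By Lemma 3.1(i)
and (\ref{window}), both components of $v$ are divisible by $\pi$. This
proves the claim.

Suppose first that $\gamma\leq0$. By Remark 6.4 there are integers $k$ with
$r_i^+-1<k<s_{i-1}^-+1$. None is void, by Corollary 4.2, and none is
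critical, by the claim. Hence $t=0$ and $r_i^+=s_{i-1}^-\equiv e\pmod2$.

Suppose now that $\gamma>0$. Then $t>0$ by parity, so property A holds by
the previous case. Thus $r_{i-1}\leq\kappa_{i-1}<\kappa_i\leq s_i$,
$r_i=\kappa_{i-1}+\gamma/2\leq\kappa_i$ and
$s_{i-1}=\kappa_i-\gamma/2\geq\kappa_{i-1}$. By (\ref{steps}), both
$R_i-S_{i-1}$ and $R_{i+1}-S_i$ are at most $2e+t$. It follows that among
the intervals
$$[\kappa_{i-1},\kappa_i],\qquad[R_i-e,S_i+e],\qquad
[R_{i+1}-e-t,S_{i-1}+e+t]$$
no left endpoint exceeds a right endpoint. The first contains an integer
and the others have integral (or infinite) endpoints, so they share an
integer $k$. It satisfies (\ref{window}), and it is critical because
$r_{i-1}^+\leq k\leq s_i^-$. This contradiction proves (II).
\medskip

{\bf Step 2. Condition (III), at a critical level.} Fix $i$ and write
$T=T_i$. If $R_{i+1}<S_{i-1}$, then (II) and Remark 6.4 give $t=0$ and
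$r_i=s_{i-1}\equiv e\pmod 2$. Then $S_i<R_i\leq R_{i+2}$, so
$\kappa_i=r_i$ and $T=S_{i-1}-S_i>-2e$. Likewise, if $R_{i+2}<S_i$, then
$t=0$, $\kappa_i=r_{i+1}=s_i\equiv e\pmod2$ and $T>-2e$. In all other cases
$T=R_{i+1}-S_i$, $R_i\leq S_i$ and $R_{i+1}\leq S_{i+1}$. So we always have
\begin{equation}\label{kappa}
r_i,\,s_{i-1}\leq\kappa_i\leq r_{i+1},\,s_i.
\end{equation}

If $t=0$ and $T\geq2e$, then (III) holds because $\ord\delta_i$ is even. The
case $t=0$, $-2e\leq T<2e$, $\kappa_i\equiv e\pmod2$ is left to Step 3. In
the remaining cases $A_i=R_{i+1}$ and $A'_i=S_i$, and we take
$$k=\big\lfloor\min\{\kappa_i,\,S_i+e,\,R_{i+1}+e+1\}\big\rfloor.$$
If $t=0$, then $k$ is $\kappa_i$ or $R_{i+1}+e+1$, and $h$ is odd. It
suffices to prove that
\begin{equation}\label{goal}
R_{i+1}+d(-c\delta_i)\geq w.
\end{equation}
For if $k=R_{i+1}+e+1$, this makes $-c\delta_i$ a square. Otherwise
$k+1>R_{i+1}-e-f(T)$, and it gives $f(T)+d(-c\delta_i)>t$.

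By (\ref{kappa}) and $R_i\leq S_i$, we have
$\lfloor r_i^-\rfloor\leq k\leq s_i$. We also have
$s_{i-1}^-<k<r_{i+1}^+$. For $t>0$ this follows from (II) and
(\ref{steps}). For $t=0$ the weak inequalities follow from (\ref{kappa}) and
$S_{i-1}\leq R_{i+1}$. An equality would put us in the second alternative
of (II), where parity excludes it. So, in the notation of \S4,
$$i-1\leq\nu\leq i\leq\mu\leq i+1.$$
Since $k\leq S_i+e$, Corollary 4.2 shows that $k$ is critical.

We claim that $\Lambda_k$ has a norm generator
$z\in V_{i+1}\cap W_{i-1}^\perp$. If $\Lambda'=0$, then $\mu=\nu=i$ and one
of $x_{i+1}\in K$, $\pi^ky_i^\#\in J$ is a norm generator. Its preimage
under $p$ is congruent to it modulo $\p\Lambda_k$, and serves as $z$. If
$\Lambda'\neq0$, we can take $z\in\Lambda'$. For otherwise $J+K$ contains a
norm generator, so $\Lambda'\to[g]$ for some $g$, by Proposition 5.2. Also
$\nnn\Lambda'\subseteq\p^{k+1}$, so $\Lambda'$ is not unary. Then
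(\ref{kernel}) contradicts $\pi^k\Lambda'^\#\subseteq\Lambda'$.

Let $L=M_{\leq i+1}\perp\pi^k(N_{\geq i})^\#\subseteq\LL_k$. It has rank
$n+2$ and determinant $\sim\delta_ib_{1,n}$, and
$\nnn L^\#=\p^{-R_{i+1}}$. It contains $jz$ and $M_1\perp\pi^kN_2^\#$. As
$p$ is onto, $\LL_k=j\Lambda_k+L$. So $\LL_k=j\Lambda_k\oplus C$ for some
$C\subseteq L$ of rank $n$.

Choose the error in $\Lambda_k\to P$ with $z$ in its radical. Extend it to a
form $\epsilon$ on $\LL_k$ with $C$ in its radical, and take $\epsilon'$ from
Proposition 4.3. On $L$ the form $\epsilon'$ has rank at most one, so it is
$\varepsilon B(\cdot,u)^2$ with $\varepsilon\in\p^w$ and $u\in L^\#$. The form
$Q-\epsilon'$ on $L$ is pulled back from $W\perp P$, which has the same
dimension. Comparing determinants gives
$1-\varepsilon Q(u)\in-c\delta_iF^2$, and (\ref{goal}) follows.
\medskip

{\bf Step 3. Condition (III), the remaining case.} Now $t=0$,
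$-2e\leq T<2e$, and $h$ is even for $k=\kappa_i$. The number
$\tau=e-T/2=h-A_i$ is even, and $0<\tau\leq2e$. It suffices to prove that
$-\delta_i\in U_\tau$. For then $d(-\Delta\delta_i)\geq\tau=-f(T)$, and
equality forces $\tau=2e$ and $\delta_i\sim-1$, which is the exceptional case
of Lemma 2.1(i).

No value of $\Lambda_k$ has odd order less than $h$. Therefore, if
$\Omega\subseteq\Lambda_k$ and $\sss\Omega\subseteq\p^k$, we have
\begin{equation}\label{flat}
Q(\Omega)\subseteq g\oo^2+\p^h\quad\text{for some generator $g$ of }
\nnn\Omega+\p^h.
\end{equation}
Indeed $Q$ is additive modulo $\p^h$ on $\Omega$, and any order less than
$h$ can be raised by adding a multiple of a norm generator.

Let $\mu_0=i+1$ if $R_{i+1}\leq k$, and $\mu_0=i$ otherwise. Let $\nu_0=i-1$
if $S_i\geq k$, and $\nu_0=i$ otherwise. By (\ref{chain}) and
(\ref{kappa}),
$$M_1=M_{\leq\mu_0}\perp M',\qquad N_{\leq\nu_0}=N_1\perp N',$$
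where $M'$ and $N'$ are $\p^k$-modular or zero. We have
$\nnn\Lambda^0\subseteq\p^{A'_i}$. If $T\geq0$, this holds because
$A'_i\leq k$. If $T<0$, then $\mu_0=i+1$, $\nu_0=i-1$ and $A'_i\leq h$, and
$\Lambda^0$ is the sum of four lattices whose norms have orders
$2k-R_{i+1}$, $R_{i+2}$, $2k-S_{i-1}$ and $S_i$.

By Lemma 4.1(ii),
$$\delta_i\sim D\det\Lambda'\det M'\det N'\cdot
a_{\mu_0+1,i+1}\,b_{i,\nu_0}.$$
Split each of $\Lambda',M',N'$ into binary summands and at most one unary
summand. We examine the factors modulo $U_\tau$.

{\it The factor $D$.} It is $\det(1-GH)$, where $\pi^kH$ is the matrix of
$Q\circ p_K$ on $N_1$, and $\pi^kG$ is the Gram matrix of $J$ in the basis
dual with respect to $\pi^{-k}B$. Lemma 3.4 and (\ref{flat}), for
$\Omega=\Lambda^0$, give $d(D)\geq e+A'_i-k=\tau$.

{\it The binary summands.} If $E\cong{\prec g_1,g_2\succ}$ is one of them,
then $\pi^kE^\#\subseteq\Lambda^0$, so $\ord g_2\leq A_i$. Hence
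$-\det E\in U_\tau$, since otherwise Lemma 1.3(ii) would give a value of odd
order less than $h$.

{\it The remaining factors.} These are the determinants of the unary
summands, $a_{i+1}$ if $\mu_0=i$, and $b_i$ if $\nu_0=i$. Their number is
even, because
$$\rank\Lambda'=\mu_0-\nu_0+\rank M'+\rank N'.$$
If $T<0$, then $M',N'\subseteq\Lambda^0$ have no unary summands, so there
are no such factors at all. The number of binary summands is then
$1+\rank M'+\rank N'$, which is odd. So $-\delta_i\in U_\tau$.

If $T\geq0$, then $-1\in U_\tau$. Let $\Omega=\Lambda^0+\oo z$, where $z=0$
unless $\Lambda'$ has a unary summand, in which case $z$ is a vector of that
summand with $\ord Q(z)\in\{k,k+1\}$. This order is even, hence at most
$A_i$. The vectors $x_{i+1}$ (if $\mu_0=i$) and $\pi^ky_i^\#$ (if $\nu_0=i$)
lie in $\Lambda^0$. So each remaining factor is, up to a square, a value of
$\Omega$ of order at most $A_i$. By (\ref{flat}) they all lie in one coset
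of $U_\tau$. Again $-\delta_i\in U_\tau$. \qed

\noindent{\bf Proof of sufficiency.} Assume (I)--(III). By (I), all $a_j$
lie in $\N(c)$. If $t=0$, the $R_j$ are even, and by (III) so are
$S_1,\ldots,S_{m-2}$. This supplies the parity hypothesis of Lemma 2.1(ii)
below. By Corollary 5.4, it remains to prove $(C_k)$ for critical $k$. We
use induction on $k$.

Put $\kappa_0=-\infty$ and $\kappa_m=\infty$, and take the least $i$ with
$k\leq\kappa_i$. Let
$$L'=M_{>i},\qquad L''=\pi^k(N_{<i})^\#,\qquad g=-ca_{1,i}b_{1,i-1}.$$
It suffices to show that $L'\perp L''\to[g]$. For then
$\LL_k\to[a_1,\ldots,a_i,b_i,\ldots,b_n,g]$, which is $(C_k)$.
\medskip

(a) {\it We have $R_{i+1}\geq S_{i-1}$, and one of the numbers $R_{i+1}$,
$2k-S_{i-1}$, $h+(R_{i+1}-S_{i-1})/2$ is at least $w$.} This is clear
except in the second alternative of (II). There
$r_i\leq\kappa_{i-1}<k\leq\kappa_i\leq s_{i-1}$, so $R_{i+1}=S_{i-1}$ by
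Remark 6.4. As $k$ differs from $r_i^+=s_{i-1}^-$, either $k<R_{i+1}-e$ or
$k>S_{i-1}+e$.
\medskip

(b) {\it $L'\to[g]$.} We may assume that $i<m$, and we check the hypotheses
of Lemma 3.3. If $k>A'_i+e$, then $k\leq\kappa_i$ gives $k<R_{i+1}-e$. So
$A'_i<R_{i+1}-2e\leq R_{i+2}$, $A'_i=S_i$, and $k$ is void. Hence
$k\leq A'_i+e$, and (III) and Lemma 2.1(ii) give
$R_{i+1}+d(ga_{i+1})\geq w$.

Let $i<l<m$. By (II) at $i+1$, either $r_{i+1}\geq\kappa_i+t+1$, or $t=0$
and $k\leq\kappa_i=r_{i+1}\leq r_{i+1}^+\neq k$. So
$r_l^+\geq r_{i+1}^+\geq k+t+1$. Suppose that $R_{l+1}<w$. Then
$r_l+e\geq w$ and $R_l+e>k$, so (I) and Lemma 2.1(ii) give
$R_{l+1}+d(-ca_{l,l+1})\geq w$. It remains to see that
$R_{l+1}+d(c)\geq w$. If $t=0$, this follows from $R_{l+1}\geq r_l-e$. If
$t>0$, property A gives $k\leq s_i^-\leq S_{l-1}+e$, so
$R_{l+1}\geq k-e+2t+2$ by (II).
\medskip

(c) {\it $L''\to[g]$.} We may assume that $i>1$. The orders in the BONG of
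$L''$ are $2k-S_{i-1},\ldots,2k-S_1$, and we argue as in (b), exchanging
$R_{i+j}$ with $2k-S_{i-j}$. Since $k$ is not void, $k\geq A_{i-1}-e$. So
(III) at $i-1$ gives $2k-S_{i-1}+d(gb_{i-1})\geq w$.

Let $1\leq l\leq i-2$. Then (II) at $i-1$ gives $s_l^-\leq k-t-1$. Suppose
that $2k-S_l<w$. Then $s_l\leq k-t-1$ and $s_l^+<k$. Also
$2k-S_l+d(c)\geq w$. This follows from $S_l\leq s_l+e$ if $t=0$, and from
$k\geq r_{i-1}^+\geq R_{l+2}-e$ and (II) if $t>0$. By Lemma 2.1(ii), all we
still need is the analogue of (I),
$$\bar G(b_{l,l+1},S_{l+1}-S_l)\subseteq\N(c).$$

Here we use the induction hypothesis. A reflection of
$E={\prec y_l,y_{l+1}\succ}$ preserves $N$, so it is $\tau_v$ for a root $v$
that is primitive in $N_{\leq l+1}$. By Lemma 3.1(i), its level is at most
$s_l^+<k$. So $Q(v)\in\N(c)$ by Proposition 5.3(i). Every rotation of $E$ is
a product of two reflections of $E$, so $\theta(O^+(E))\subseteq\N(c)$. The
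necessity of (I), for the lattices $E,E$, gives the inclusion.
\medskip

Finally, if $\nnn L'$ or $\nnn L''$ lies in $\p^w$, that summand can be
ignored. Otherwise (b) and (c) give $Q\equiv g\ell'^2+g\ell''^2$ on
$L'\perp L''$, where the two terms have orders at least $R_{i+1}$ and
$2k-S_{i-1}$. By (a), $2g\ell'\ell''$ has values in $\p^w$. So
$Q\equiv g(\ell'+\ell'')^2$. \qed

\noindent{\bf Proof of Theorem 6.2.} Take $c=\Delta$. Conditions (1) and (4)
are necessary, because multiples of the $x_i,y_i$ are roots and
$O^+(M),O^+(N)\subseteq X(M/N)$. Condition (4) implies (I), by Theorem 6.3
for the lattices $M,M$. Given (1), conditions (2) and (3) are (II) and
(III). \qed

\noindent{\bf Proof of Theorem 6.1.} (i) By Corollary 5.4 and 1.1(3), it
suffices to show that both sides lie in the same groups $\N(c)$. Under
property A, condition (II) says that $U_\beta\subseteq\N(c)$. The inclusion
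$\theta(O^+(M))\subseteq\N(c)$ follows from
$\theta(X(M/N))\subseteq\N(c)$, and it implies (I). Now apply Theorem 6.3.

(iii) If property A fails, then (II) can hold only for $c\sim\Delta$.

(ii) Let $\ord a_{1,i}b_{1,i}$ be odd and let
$\theta(X(M/N))\subseteq\N(c)$. Then $t>0$. Since
$\bar G(\delta_i,T_i)\subseteq\N(-\delta_i)$, we only have to show that
$-\delta_i\sim c$. By (III) and Lemma 2.1(iii), it suffices to prove that
$T=R_{i+1}-S_i\leq-d(c)$.

Suppose that $T>0$. Then both lattices split after the $i$th place, and by
(\ref{chain}) all blocks of $N_{\leq i}$ have smaller scale than those of
$M_{>i}$. So projecting $N_{\leq i}$ on $V_i$ changes its determinant by a
unit, and $\ord a_{1,i}b_{1,i}$ is even. Hence $T\leq0$.

If $T$ is even, then $\ord\delta_i$ is odd. As $d(-c\delta_i)>0$ by (III),
we get $d(c)=0$, and we are done.

If $T$ is odd, we may assume that $T>-2e$. For $k=\kappa_i-1/2$, the vectors
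$u=\pi^kx_{i+1}^\#$ and $y_i$ lie in $\Lambda^0$, by (\ref{chain}) and
(\ref{kappa}). Their values have orders $S_i-1$ and $S_i\leq h$. So $u$ is a
norm generator of $\oo u+\oo y_i$. The Gram determinant of $u,y_i$ lies in
$\p^{2k}$, so $Q(pr_{u^\perp}y_i)\in\p^{R_{i+1}}$. By Proposition 5.2,
$$b_i\equiv Q(u)(\xi^2-c\eta^2)\pmod{\p^w},\qquad
\ord Q(u)c\eta^2\geq R_{i+1}.$$
Thus $\xi^2-c\eta^2$ has order $1$, which equals $\ord c\eta^2+d(c)$ by
1.1(1). Therefore $S_i\geq R_{i+1}+d(c)$. \qed

\noindent{\bf Comparison with the statements in [B6].} There both theorems
assume condition R1, and Theorem 7.3(iii) adds that $\theta(X(M/N))=\fff$ if
R1 fails. By Corollary 3.2 it never fails. We have also corrected four
misprints, in agreement with the proofs in [B6]: $f$ is a maximum, the
product runs to $m-1$, condition (2)(a) involves $R_{i+2}-R_{i+1}$, and
condition (4) involves both lattices. The appendix of [B6] goes on to remove
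the factor $\theta(O^+(M))$, assuming the unpublished representation theorem
of [B5]. That conditional supplement is not reproved here.
\bigskip

{\bf References}
\bigskip

[B1] C. N. Beli, {\it Integral spinor norm groups over dyadic local fields
and representations of quadratic lattices}, thesis, Ohio State University
(2001).

[B2] C. N. Beli, {\it Integral spinor norm groups over dyadic local fields},
J. Number Theory 102 (2003), 125--182.

[B3] C. N. Beli, {\it Representations of integral quadratic forms over
dyadic local fields}, Electron. Res. Announc. Amer. Math. Soc. 12 (2006),
100--112.

[B4] C. N. Beli, {\it A new approach to classification of integral quadratic
forms over dyadic local fields}, Trans. Amer. Math. Soc. 362 (2010),
1599--1617.

[B5] C. N. Beli, {\it Representations of quadratic lattices over dyadic
local fields}, arXiv:1905.04552.

[B6] C. N. Beli, {\it Relative integral spinor norm groups over dyadic local
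fields}, arXiv:2603.01671.

[H1] J. S. Hsia, {\it Spinor norms of local integral rotations I}, Pacific
J. Math. 57 (1975), 199--206.

[H2] J. S. Hsia, {\it Representations by spinor genera}, Pacific J. Math. 63
(1976), 147--152.

[HSX] J. S. Hsia, Y. Y. Shao and F. Xu, {\it Representations of indefinite
quadratic forms}, J. Reine Angew. Math. 494 (1998), 129--140.

[MP] J. McCammond and G. Paolini, {\it Factoring isometries of quadratic
spaces into reflections}, arXiv:2103.02507.

[OM] O. T. O'Meara, {\it Introduction to quadratic forms}, Springer (1963).

[OP] O. T. O'Meara and B. Pollak, {\it Generation of local integral
orthogonal groups}, Math. Z. 87 (1965), 385--400.

[SP] R. Schulze-Pillot, {\it Darstellung durch Spinorgeschlechter tern\"arer
quadratischer Formen}, J. Number Theory 12 (1980), 529--540.

[W] G. E. Wall, {\it The structure of a unitary factor group}, Publ. Math.
IH\'ES 1 (1959), 7--23.

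[X1] F. Xu, {\it A remark on spinor norms of local integral rotations I},
Pacific J. Math. 136 (1989), 81--84.

[X2] F. Xu, {\it Integral spinor norms in dyadic local fields I}, Pacific J.
Math. 157 (1993), 179--200.

[X3] F. Xu, {\it Generation of integral orthogonal groups over dyadic local
fields}, Pacific J. Math. 167 (1995), 385--398.

[X4] F. Xu, {\it Arithmetic Springer theorem on quadratic forms under field
extensions of odd degree}, Contemp. Math. 249 (1999), 175--197.

\end{document}
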